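\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar{\partial}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Density and Bergman completeness]{A short proof of density in weighted
Bergman spaces and of Bergman completeness of Hartogs domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Forn\ae ss and Wu gave an integral condition on the Stein neighbourhoods
of $\overline\Omega$ under which $\mathcal O(\overline\Omega)\cap
H^2(\Omega,\varphi)$ is dense in the weighted Bergman space
$H^2(\Omega,\varphi)$. We deduce their theorem from one application of
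H\"ormander's estimate and Fubini's theorem. The same estimate doubles the range
of exponents in a second density theorem of theirs, and leads to a short proof of
their characterization of the Bergman complete Hartogs domains
$\{|w|<\delta_D(z)^\alpha\}$ over bounded planar domains $D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a bounded domain $\Omega\subset\C^n$ and a weight $\varphi$ on it, write
$H^2(\Omega,\varphi)$ for the space of all $f\in\mathcal O(\Omega)$ with
$$
\|f\|^2:=\int_\Omega|f|^2e^{-\varphi}<\infty,
$$
integration being against Lebesgue measure. The boundary distance of an open set
$U$ is denoted by $\delta_U$, and $\mathcal O(\overline\Omega)$ consists of the
functions holomorphic near $\overline\Omega$. When can every element of
$H^2(\Omega,\varphi)$ be approximated by such functions? In one variable this
question has a long history (see \cite[Section 8]{FFW}, \cite{BFW}). In several
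variables, Chen \cite{Chen99} treated $\varphi=0$ for domains whose Stein
neighbourhoods shrink at a polynomial rate. Chen, Forn\ae ss and Wu \cite{CFW}
extended this to plurisubharmonic (psh) weights and replaced the polynomial rate
by an integral condition.

Our main purpose is to give a short proof of their result, in the following form.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{CFW}}]\label{th:main}
Let $\Omega\subset\C^n$ be a bounded domain and $\varphi$ a psh function on a
pseudoconvex open set $V\supset\overline\Omega$. Let $\Omega^t$, $0<t\le t_0$, be
pseudoconvex open sets containing $\overline\Omega$, and $\eta\ge0$ a measurable
function, such that
\begin{equation}\label{eq:dist}
\eta(t)\le\delta_{\Omega^t}\le t\quad\text{on }\partial\Omega.
\end{equation}
If
\begin{equation}\label{eq:int}
\int_0^r\frac{dt}{t\log[t/\eta(t)]}=\infty\quad\text{for all }0<r\le t_0,
\end{equation}
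then $\mathcal O(\overline\Omega)\cap H^2(\Omega,\varphi)$ is dense in
$H^2(\Omega,\varphi)$.
\end{theorem}

The integrand is taken to be $0$ where $\eta(t)=0$. In \cite{CFW} the $\Omega^t$
form a neighbourhood basis of $\overline\Omega$, so that one of them serves as
$V$, and $\eta$ is moreover continuous and increasing.

The original proof passes through pluripotential theory. It applies the
quantitative hyperconvexity estimate of \cite{ChenHolder} to the relative
extremal functions of the neighbourhoods, compares these with the relative
extremal function of $\Omega$, and concludes by an approximation criterion
modelled on \cite{BFW}. We need none of these steps. We cut $f$ off on a shell
where $\delta_\Omega$ is comparable to $t$, and make it holomorphic again on
$\Omega^t\cap V$. The squared norm of the correction is at most a constant times
$$
\Big(2+\log\frac{t}{\eta(t)}\Big)\int_{t<\delta_\Omega<8t}|f|^2e^{-\varphi}.
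$$
Since the shells overlap boundedly, \eqref{eq:int} forces this quantity to be
small for some small $t$.

Cutting off and correcting is a standard scheme (see \cite{Chen99},
\cite{CFW}). What matters here is that the logarithm occurs to the first power;
the Donnelly--Fefferman estimate, used on such a shell in
\cite[Theorem 4.1]{CFW}, yields its square. We gain one power by taking the
cut-off to be the derivative of the convex function that defines the weight. This
device is borrowed from the theory of $L^2$ extension (see e.g.\ Guan--Zhou
\cite{GZ}).

The same estimate gives the other two density theorems stated in the
introduction of \cite{CFW}, the first in a stronger form.

\begin{theorem}\label{th:index}
Theorem \ref{th:main} remains true if \eqref{eq:int} is replaced by the following
condition: for some $\alpha>0$ there is a negative continuous psh function $\psi$
on $\Omega$ with $-\psi\lesssim\delta_\Omega^\alpha$, and
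$\liminf_{t\to0}t^\alpha\log[t/\eta(t)]=0$.
\end{theorem}

For $\eta(t)=Ce^{-C_1/t^\beta}$ this allows every $\beta<\alpha$, whereas
\cite[Theorem 1.3]{CFW} requires $\beta<\alpha/2$.

\begin{theorem}[cf.\ {\cite[Theorem 1.5]{CFW}}]\label{th:delta}
Let $D\subset\C^n$ be a bounded domain, and let $D^t\supset\overline D$ be
pseudoconvex open sets with $\Lambda_t:=\sup_{\partial D}\delta_{D^t}\to0$ as
$t\to0$. Then for every $\alpha>0$ the space $\mathcal O(\overline D)$ is dense in
$H^2(D,-\alpha\log\delta_D)$.
\end{theorem}

Through Kobayashi's criterion \cite{Kob}, density is tied to completeness of the
Bergman metric. For Hartogs domains this has been studied in \cite{JPZ} and
\cite{Chen2013}, among others. We reprove the following characterization.

\begin{theorem}[{\cite[Theorem 1.7]{CFW}}]\label{th:hartogs}
Let $D\subset\C$ be a bounded domain and $\alpha>0$. The domain
$$
\Omega_\alpha=\{(z,w)\in D\times\C:|w|<\delta_D(z)^\alpha\}
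$$
is Bergman complete exactly when $\partial D$ has no isolated point.
\end{theorem}

Here we keep the outline of \cite{CFW}, but replace most of its tools by explicit
test functions. The Ohsawa--Takegoshi theorem, the Bergman exhaustiveness of
hyperconvex domains, the localization principles for the kernel and the metric,
and the incompleteness example of \cite{Chen2013} are no longer used.

\section{Preliminaries}

By Oka's lemma, $-\log\delta_U$ is a continuous psh function on every
pseudoconvex open set $U\ne\C^n$. Besides textbook facts of this kind we use two
results. The first is H\"ormander's estimate \cite{Hor}, in the formulation for
non-smooth weights due to B\l ocki \cite{Blocki} (see also \cite{Dem}).

\begin{theorem}[H\"ormander]\label{th:H}
Let $\Phi$ be psh on a pseudoconvex open set $U\subset\C^n$, and let $v$ be a
$\db$-closed $(0,1)$-form with $L^2_{\rm loc}$ coefficients. Suppose that
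$i\bar v\wedge v\le H\,i\partial\db\Phi$ as currents, where $H\ge0$ is continuous
and $\int_UHe^{-\Phi}<\infty$. Then $\db u=v$ has a solution
$u\in L^2_{\rm loc}(U)$ with $\int_U|u|^2e^{-\Phi}\le\int_UHe^{-\Phi}$.
\end{theorem}

The second is needed only for Theorem \ref{th:hartogs}. We write $K_\Omega$ for
the Bergman kernel on the diagonal.

\begin{theorem}[Kobayashi \cite{Kob}]\label{th:K}
A bounded domain $\Omega$ is Bergman complete if
$|f(p_k)|^2/K_\Omega(p_k)\to0$ whenever $f\in H^2(\Omega,0)$ and $p_k\in\Omega$
converges to a boundary point.
\end{theorem}

Fix a smooth function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on
$[1,\infty)$ and $0\le\chi'\le2$. Put $x^+=\max\{x,0\}$.

\begin{lemma}\label{lm:key}
Let $\varphi$ and $\rho$ be psh on a pseudoconvex open set $U$, with $\rho$
real-valued and continuous, and let $\varepsilon>0$. Suppose that $f$ is
holomorphic near $S=\{z\in U:0\le\rho(z)\le1\}$ and that
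$\int_S|f|^2e^{-\varphi}<\infty$. Then $\db u=f\,\db\chi(\rho)$ has a solution on
$U$ with
$$
\int_U|u|^2e^{-\varphi-\varepsilon\rho^+}
\le\frac2\varepsilon\int_S|f|^2e^{-\varphi}.
$$
\end{lemma}

\begin{proof}
Let $h(x)=\int_0^x\chi$. Then $h$ is convex and increasing, $0\le h(x)\le x^+$,
and $\Phi=\varphi+\varepsilon h(\rho)$ is psh. Being continuous and psh, $\rho$
lies in $W^{1,2}_{\rm loc}$, and
$$
i\partial\db\Phi\ge\varepsilon\chi'(\rho)\,i\partial\rho\wedge\db\rho .
$$
(For smooth $\rho$ this is the chain rule. In general it follows by
mollification, which converges locally uniformly and in $W^{1,2}_{\rm loc}$.)
The form $v=f\chi'(\rho)\db\rho$, understood as $0$ off $S$, is $\db$-closed, and
$i\bar v\wedge v\le H\,i\partial\db\Phi$ with
$H=\varepsilon^{-1}\chi'(\rho)|f|^2$. Apply Theorem \ref{th:H} and use
$\varphi\le\Phi\le\varphi+\varepsilon\rho^+$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

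Write $\delta=\delta_\Omega$ and $\delta_t=\delta_{\Omega^t}$. The function
$\delta_t$ is $1$-Lipschitz, and every segment from $\Omega$ to
$\partial\Omega^t$ meets $\partial\Omega$. Hence \eqref{eq:dist} gives
\begin{equation}\label{eq:comp}
\max\{\delta,\eta(t)\}\le\delta_t\le\delta+t\quad\text{on }\Omega.
\end{equation}
Fix $f\in H^2(\Omega,\varphi)$, extend it by $0$ outside $\Omega$, and put
$$
L(t)=2+\log\frac t{\eta(t)},\qquad m(t)=\int_{t<\delta<8t}|f|^2e^{-\varphi}.
$$

\smallskip
\noindent\emph{Step 1. Approximation at scale $t$.} Suppose $\eta(t)>0$. On
$U=\Omega^t\cap V$ consider the psh function
$$
\rho=2+\log(t/\delta_t).
$$
Since $\rho\ge2$ on $\partial\Omega$, the function $f$ is holomorphic near
$S=\{0\le\rho\le1\}$, and $1-\chi(\rho)$ vanishes near $\partial\Omega$. Let $u$
be given by Lemma \ref{lm:key} with $\varepsilon=1/L(t)$. Then
\begin{equation}\label{eq:F}
F_t=(1-\chi(\rho))f+u\in\mathcal O(U),\qquad F_t-f=u-\chi(\rho)f.
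\end{equation}
By \eqref{eq:comp}, the following hold on $\Omega$:
$$
\rho\le L(t),\qquad
\rho\ge0\ \Rightarrow\ \delta\le e^2t<8t,\qquad
\rho\le1\ \Rightarrow\ \delta\ge(e-1)t>t .
$$
Thus $\varepsilon\rho^+\le1$ on $\Omega$ and $S\cap\Omega\subset\{t<\delta<8t\}$,
so the lemma gives $\|u\|^2\le2eL(t)m(t)$. Therefore
\begin{equation}\label{eq:error}
\|F_t-f\|^2\le2\int_{\delta<8t}|f|^2e^{-\varphi}+4e\,L(t)m(t).
\end{equation}

\smallskip
\noindent\emph{Step 2. Choice of $t$.} The first term in \eqref{eq:error} tends
to $0$ with $t$. If the second did not tend to $0$ along some sequence $t\to0$,
there would be $c>0$ such that $L(t)m(t)\ge c$ for all small $t$ with
$\eta(t)>0$. As $m(t)\to0$, this implies $\log[t/\eta(t)]\ge c/(2m(t))$ for small
such $t$. For small $r$, Fubini's theorem would then give
$$
\int_0^r\frac{dt}{t\log[t/\eta(t)]}\le\frac2c\int_0^\infty m(t)\,\frac{dt}t
=\frac{2\log8}{c}\,\|f\|^2<\infty,
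$$
contrary to \eqref{eq:int}. Hence $F_t\to f$ along a sequence. \qed

\begin{remark}
In \cite{CFW}, $\eta$ is continuous and the divergence is assumed for one small
$r=r_0$. If $\eta(t)<t$ on $(0,r_0]$, this is the same as \eqref{eq:int}. If
$\eta(t_1)=t_1$ for some $t_1$, then the pseudoconvex sets
$\{z\in\Omega^{t_1}:\delta_{t_1}(z)>t_1-t\}$, $0<t<t_1$, have boundary distance
exactly $t$ on $\partial\Omega$, and Theorem \ref{th:main} applies to them with
$\eta(t)=t/2$. So the statement in \cite{CFW} is covered in all cases.
\end{remark}

\section{Proofs of Theorem \ref{th:index} and Theorem \ref{th:delta}}

In both proofs we extend $f$ by $0$ and apply Lemma \ref{lm:key} with
$\varepsilon=1$ and a function $\rho$ that exceeds $1$ on the boundary of the
given domain. By \eqref{eq:F}, it suffices to make $u$ and $\chi(\rho)f$ small.

\begin{proof}[Proof of Theorem \ref{th:index}]
Keep the notation of Section \ref{sec:main} and normalize $\psi$ so that
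$-\psi\le\delta^\alpha$. For $\eta(t)>0$ put $\sigma=2+\log(t/\delta_t)$ and
$B=(e^3t)^\alpha$. On $\Omega\cap\{\sigma=-1\}$ we have $\delta\le e^3t$, hence
$\psi\ge B\sigma$. Near $\partial\Omega$ we have $B\sigma>0>\psi$. By the usual
gluing lemma,
$$
\Psi=\begin{cases}
\psi&\text{on }\Omega\cap\{\sigma\le-1\},\\
\max\{\psi,B\sigma\}&\text{on }\Omega\cap\{\sigma>-1\},\\
B\sigma&\text{on }U\setminus\Omega
\end{cases}
$$
is continuous and psh on $U=\Omega^t\cap V$. Moreover $\Psi\le c_t:=BL(t)$ on
$\Omega$. Take $\rho=2+\Psi/c_t$. Then $\rho\ge2$ on $\partial\Omega$, $\rho\le3$
on $\Omega$, and
$$
\Omega\cap\{\rho\ge0\}\subset E_t:=\{\psi\ge-2c_t\}\cup\{\delta\le e^3t\}.
$$
Hence $\|u\|^2$ and $\|\chi(\rho)f\|^2$ are both at most
$2e^3\int_{E_t}|f|^2e^{-\varphi}$. By hypothesis $c_t\to0$ along a sequence
$t\to0$, and along it the last integral tends to $0$ by dominated convergence.
\end{proof}

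\begin{proof}[Proof of Theorem \ref{th:delta}]
After a dilation, $\delta:=\delta_D\le1/2$. Let $s>0$ be so small that $s<1/2$
and $R:=\log(1/s)>1/\alpha$, and choose $t$ with $\Lambda_t\le s^2/2$. On
$U=D^t$ put
$$
\sigma=-\log\delta_U,\qquad\varphi=(\alpha-1/R)\sigma,\qquad\rho=\sigma/R-1.
$$
These functions are psh, and $\rho>1$ on $\partial D$. On $D$ we have
$\delta\le\delta_U\le\delta+s^2/2\le1$. Thus $\rho^+\le\sigma/R$ and
$\delta^\alpha\le e^{-\varphi-\rho^+}$ there. On
$D\cap S=D\cap\{s^2\le\delta_U\le s\}$ we have $\delta_U\le2\delta$, so
$e^{-\varphi}\le e^2(2\delta)^\alpha$. For $f\in H^2(D,-\alpha\log\delta)$ the
lemma therefore gives
$$
\int_D|u|^2\delta^\alpha\le2^{\alpha+1}e^2\int_{\delta\le s}|f|^2\delta^\alpha .
$$
Also $\chi(\rho)f=0$ where $\delta>s$. Now let $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{th:hartogs}}

Write $\Omega=\Omega_\alpha$, $\delta=\delta_D$ and $K=K_\Omega$. Using a map
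$(z,w)\mapsto(cz,c^\alpha w)$ we may assume $\operatorname{diam}D\le1$. For
$f=\sum_{j\ge0}f_j(z)w^j\in\mathcal O(\Omega)$, Parseval's identity on the fibres
gives the familiar formula (cf.\ \cite{Lig})
\begin{equation}\label{eq:parseval}
\int_\Omega|f|^2=\sum_{j\ge0}\frac\pi{j+1}\int_D|f_j|^2\delta^{2\alpha(j+1)} .
\end{equation}
The first lemma is an explicit version of the exhaustion property, which is known
from \cite[Theorem 3.1]{JPZ} and \cite[Lemma 5.2]{CFW}.

\begin{lemma}\label{lm:kernel}
For $(z,w)\in\Omega$ and $\tau=|w|/\delta(z)^\alpha$,
$$
K(z,w)\ge\frac\alpha{\pi^2}\Big(\frac1{\delta(z)^2}+\frac{\tau^2}{1-\tau^2}\Big).
$$
In particular, $K\to\infty$ at $\partial\Omega$.
\end{lemma}

\begin{proof}
Choose $a\in\partial D$ with $|z-a|=\delta(z)$. The functions
$$
g_j(\zeta,\omega)=\omega^j(\zeta-a)^{-\lfloor\alpha j\rfloor-1},\qquad j\ge0,
$$
are holomorphic on $\Omega$. There $|\omega|<|\zeta-a|^\alpha\le1$, so
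$|g_j|\le|\zeta-a|^{-1}$ and
$$
\|g_j\|^2\le\pi\int_{|\zeta-a|\le1}|\zeta-a|^{2\alpha-2}=\pi^2/\alpha .
$$
The $g_j$ are mutually orthogonal, whence $K\ge\sum_j|g_j|^2/\|g_j\|^2$. Finally,
$|g_0(z,w)|=1/\delta(z)$ and $|g_j(z,w)|\ge\tau^j$ for $j\ge1$.
\end{proof}

The enlarged domain $U$ in the next proof, and the comparison of $\delta_U$ with
$\delta$, are taken from \cite[Lemma 5.3]{CFW}.

\begin{lemma}\label{lm:local}
Let $z_0$ be a non-isolated point of $\partial D$ and $\beta>0$. The elements of
$H^2(D,-\beta\log\delta)$ that extend holomorphically across $z_0$ form a dense
subspace.
\end{lemma}

\begin{proof}
Assume $z_0=0$, and let $f\in H^2(D,-\beta\log\delta)$ and $0<s<1$. Choose
$a\notin D$ with $0<r:=|a|\le s^2/2$, and set $U=D\cup\{|z|<r\}$. Clearly
$\delta\le\delta_U$ on $D$. We claim that $\delta_U(z)\le3\delta(z)$ if $z\in D$
and $|z|\ge2r$. Let $b\in\partial D$ be nearest to $z$. If $|b|\ge r$, then
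$b\notin U$ and the claim is clear. Otherwise $\delta(z)\ge r$, and since
$a\notin U$ we get $\delta_U(z)\le|z-a|\le\delta(z)+2r\le3\delta(z)$.

Apply Lemma \ref{lm:key} on $U$ with
$$
\varepsilon=1,\qquad\varphi=-\beta\log\delta_U,\qquad
\rho=\max\Big\{-1,\ 2+\frac{\log|z|}{\log(1/s)}\Big\}\le2 .
$$
Here $S=U\cap\{s^2\le|z|\le s\}\subset D$, and $\chi(\rho)=0$ on $\{|z|<r\}$.
So $F=\chi(\rho)f-u$ is holomorphic on $U$, and
$$
\int_D|u|^2\delta^\beta\le2e^2\int_S|f|^2\delta_U^\beta
\le2e^23^\beta\int_{D\cap\{|z|\le s\}}|f|^2\delta^\beta .
$$
Since $\chi(\rho)=1$ for $|z|\ge s$, it follows that $F\to f$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hartogs}]
Suppose that $\partial D$ has no isolated point, and let $p_k\in\Omega$ converge
to $(z_0,w_0)\in\partial\Omega$. The functions $F(z)w^j\in H^2(\Omega,0)$ with $F$
holomorphic near $z_0$ span a dense subspace. This follows from
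\eqref{eq:parseval}, together with Lemma \ref{lm:local} if $z_0\in\partial D$.
Each $f$ in that subspace is bounded along $p_k$, so $f(p_k)/\sqrt{K(p_k)}\to0$
by Lemma \ref{lm:kernel}. The functionals $f\mapsto f(p_k)/\sqrt{K(p_k)}$ have
norm one, so the same holds for all $f\in H^2(\Omega,0)$. By Theorem \ref{th:K},
$\Omega$ is Bergman complete.

For the converse we argue as for the punctured disc. Let $0$ be an isolated point
of $\partial D$. For some $r>0$, the set $\{0<|z|<r\}$ lies in $D$ and
$\delta(z)=|z|$ on it. Let $N=\lceil\alpha\rceil$, and let $\{e_\nu\}$ be an
orthonormal basis of $H^2(\Omega,0)$. Since $N\ge\alpha$, the term $j=0$ of
\eqref{eq:parseval} shows that $h_\nu(z)=z^Ne_\nu(z,0)$ is square integrable on
$\{0<|z|<r\}$. So $h_\nu$ extends holomorphically across $0$. Put
$G=\sum_\nu|h_\nu|^2$, so that
$$
G(z)=|z|^{2N}K(z,0),\qquad0<|z|<r.
$$
The maximum principle, applied to the partial sums, shows that $G$ is bounded on
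$\{|z|\le r/2\}$. Hence $(h_\nu)_\nu$ is a holomorphic map from $\{|z|<r/2\}$ to
$\ell^2$, and $G$ is smooth there. Since $N<\alpha+1$, we have
$z^{-N}\in H^2(\Omega,0)$. This gives $G\ge\|z^{-N}\|^{-2}>0$ for $z\ne0$, and by
continuity also at $0$. Consequently the restriction of the Bergman metric to
$\{w=0\}$,
$$
i\partial\db\log K(z,0)=i\partial\db\log G(z),
$$
is bounded near $0$. The segment $\{(x,0):0<x\le r/4\}$ thus has finite length
and tends to $\partial\Omega$, so $\Omega$ is not Bergman complete.
\end{proof}

\end{document}
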